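\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\bf Optimality, limit distribution and inference for the half-sample mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the rate of convergence and the asymptotic distribution of the half-sample mode, the estimator obtained by repeatedly keeping the shortest half of the data. For every log-concave density with a unique mode, its risk is within a universal factor of the two-point local minimax risk. At a peak of any order $\beta>0$ of a unimodal density, its exact rate is $n^{-1/(2\beta+1)}$, with no logarithmic factor and no tuning. The rescaled error is approximated in distribution by a functional of Brownian motion that is periodic in $\log n$, and a pivotal bootstrap is consistent. Finally, we use the same nested intervals to build a confidence interval that is valid for every unimodal density in finite samples and has length of the locally optimal order under the condition used for the rate.
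\end{abstract}

\section{Introduction}
\subsection{Overview}

The half-sample mode is one of the simplest estimators of the mode of a density. One finds the shortest interval containing half of the observations, discards the rest, and repeats until two observations remain. The iteration is due to Robertson and Cryer (1974). Bickel and Fr\"uhwirth (2006) recommended it because it is fast, resists outliers and needs no bandwidth. To the best of our knowledge, its exact rate of convergence and its asymptotic distribution have remained unknown. The difficulty is that it solves about $\log_2n$ dependent minimization problems, and a part of the sample discarded at one step is never recovered.

In this paper, we answer both questions. Our starting point is the approach of Zhang, Kato and Ruppert (2020) to modal regression. They locate the mode by minimizing the derivative of the quantile function, observe that on the quantile scale the noise is generated by uniform random variables, and simulate those variables to make inference. The half-sample mode minimizes averages of the same derivative over windows of all dyadic widths in turn. On the quantile scale, a wrong step forces an inequality between two sums of uniform spacings, whose joint law does not depend on the density.

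We obtain three main results. First, the error of the estimator is of the order of an explicit local modulus $\omega_n$, and no estimator can do better both at the true density and at a suitable neighbor. Second, we find the asymptotic distribution at peaks of arbitrary order and show that a pivotal bootstrap reproduces it. Third, we construct a confidence interval whose coverage is guaranteed for all unimodal densities and whose length is of order $\omega_n$.

On the technical side, the main step is to show that each window retains almost all of a level set of the density. The losses allowed at successive steps form a geometric series, and the probabilities of exceeding them are summable. This is why the number of steps does not enter the bound. For the distribution theory, we show that the limiting recursion forgets its starting interval.

\subsection{Literature review}

Estimators based on a single modal interval go back to Chernoff (1964), Dalenius (1965) and Venter (1967); the last two already work with spacings. These estimators need a window size matched to the peak. Kim and Pollard (1990) give the cube root asymptotics of the shortest half, which is the first step of the iteration. Robertson and Cryer (1974) prove strong consistency of the iterative scheme. Sager (1979) extends it to several dimensions and obtains upper bounds on the rate in one dimension, and Bickel and Fr\"uhwirth (2006) study robustness and finite sample behavior. See Chac\'on (2020) for a review.

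Has'minskii (1979) establishes the lower bound $n^{-1/5}$ for quadratic peaks. Arias-Castro, Qiao and Zheng (2022) find the minimax rate for peaks of order $\beta$ and adapt to $\beta$ by recursively refining a histogram. They allow several dimensions and secondary modes, which we do not. Our bounds are instead stated density by density. Balabdaoui, Rufibach and Wellner (2009) derive the limit distribution of the mode of the log-concave maximum likelihood estimator at smooth peaks. The two-point benchmark we use is that of Cai and Low (2015). Cai, Chen and Zhu (2024) attain it for the minimizer of a convex function in Gaussian noise, using dyadic localization and a stopping rule computed from independent data. Section 4 follows the same plan.

For inference, Doss and Wellner (2019) and Deng, Han and Sen (2023) give asymptotic intervals under log-concavity and a condition on the order of the peak. Doss and Wellner list uniform validity and the relaxation of both assumptions as open problems. Intervals with finite sample validity follow from the multiscale method of D\"umbgen and Walther (2008), and several are constructed by Paul and Kuchibhotla (2025). The length bounds of these methods lose logarithmic factors, which Theorem \ref{thm:ci} removes.

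\subsection{Organization}

Section 2 defines the estimator. Section 3 gives the rate, the asymptotic distribution and the pivotal bootstrap. Section 4 extends the analysis to finite sample inference, and Section 5 concludes. The proofs are in the Appendix.

\section{Mode estimation via nested shortest intervals}

Let $X_1,\dots,X_n$, $n\ge3$, be i.i.d.\ with density $f$. Throughout, $f$ is unimodal about a point $m$: it is nondecreasing on $(-\infty,m]$ and nonincreasing on $[m,\infty)$. We use the version of $f$ that equals the larger of its one-sided limits at every point. Let $F$ and $Q$ be the distribution and quantile functions, and put $\tau=F(m)$. The sparsity function
\[
s(u)=1/f(Q(u)),\qquad 0<u<1,
\]
is nonincreasing to the left of $\tau$ and nondecreasing to its right. The variables $U_i=F(X_i)$ are i.i.d.\ uniform on $(0,1)$, and the order statistics satisfy
\begin{equation}\label{eq:spacing}
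X_{(b)}-X_{(a)}=\int_{U_{(a)}}^{U_{(b)}}s(u)\,du .
\end{equation}

Let $k_j=\lfloor(n-1)2^{-j}\rfloor$, where $j$ runs from $0$ to the index at which $k_j=1$. Put $a_0=1$ and let $a_j$ minimize
\[
X_{(a+k_j)}-X_{(a)}\qquad\text{over}\quad a_{j-1}\le a\le a_{j-1}+k_{j-1}-k_j .
\]
Ties may be broken by any rule. The $j$-th window is $I_j=[X_{(a_j)},X_{(a_j+k_j)}]$, and $L_j$ is its length. It contains half of the observations in $I_{j-1}$, rounded up. The half-sample mode $\hat m$ is the midpoint of the last window.

\begin{remark}[Lengths of the windows]\label{rem:half}
Since $2k_j\le k_{j-1}$, the leftmost and rightmost competitors at step $j$ have disjoint interiors. Hence $L_j\le L_{j-1}/2$.
\end{remark}

\section{Main results}
\subsection{Notation and conditions}

We write $P(B)=\int_Bf$, $P_n$ for the empirical measure, and $|B|$ for Lebesgue measure. For $r\ge0$, define the level set and its mass by
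\[
H(r)=\{x:f(x)\ge(1-r)f(m)\},\qquad \mu(r)=P(H(r)).
\]
The function $\mu$ is nondecreasing and right-continuous, and $\mu(r)=1$ for $r\ge1$.

\begin{assumption}\label{as:1}
For some constant $D\ge2$: (i) $f(m)<\infty$; (ii) $\mu(2r)\le D\mu(r)$ for all $r>0$; (iii) $f(m)\{Q(4/5)-Q(1/5)\}\le D$.
\end{assumption}

Condition (ii) is the essential one. It excludes a narrow bump standing on a much wider plateau. Condition (iii) holds for every bounded density when $D$ is large, and serves to make the constants uniform. We do not assume continuity or symmetry, and the mode may lie at the boundary of the support.

Define
\[
r_n=\sup\{r>0:nr^2\mu(r)\le1\},\qquad \delta_n=\mu(r_n),\qquad \omega_n=\delta_n/f(m).
\]
Informally, $\omega_n$ is the width of the region on which $n$ observations cannot distinguish $f$ from a constant. We have $0<r_n\le1$, and right-continuity gives
\begin{equation}\label{eq:snr}
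n\delta_n\ge nr_n^2\delta_n\ge1 .
\end{equation}

\begin{example}[Log-concave densities]\label{ex:lc}
If $f$ is log-concave, then $u\mapsto f(Q(u))$ is concave, because its derivative is $(\log f)'(Q(u))$ almost everywhere. The number $\mu(r)$ is the length of a superlevel set of this function, so $\mu$ is concave and $\mu(2r)\le2\mu(r)$. Concavity also gives $f(Q(u))\ge f(m)\min(u,1-u)$, so the left side of (iii) is at most $2\log(5/2)<2$. Thus every log-concave density satisfies Assumption \ref{as:1} with $D=2$.
\end{example}

\begin{example}[Peaks of order $\beta$]\label{ex:peak}
Suppose that $f(m)-f(x)\asymp|x-m|^\beta$ near $m$, for some $\beta>0$. Then $\mu(r)\asymp\min(r^{1/\beta},1)$. Hence Assumption \ref{as:1} holds and $\omega_n\asymp n^{-1/(2\beta+1)}$.
\end{example}

\subsection{Rate of convergence}

\begin{theorem}[Deviation inequality]\label{thm:rate}
Under Assumption \ref{as:1}, there are constants $c,C>0$ depending only on $D$ such that, for all $n\ge3$ and $\lambda>0$,
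\[
\P(|\hat m-m|>\lambda\omega_n)\le Ce^{-c\lambda}+e^{-n/50}.
\]
\end{theorem}

The next proposition shows that $\omega_n$ is the right scale at each individual density.

\begin{proposition}[Local lower bound]\label{prop:lower}
Under Assumption \ref{as:1}, there is a unimodal density $g$ with a unique mode $m'$, log-concave if $f$ is, such that $|m'-m|\ge\omega_n/(2D^3)$ and the laws of the sample under $f$ and $g$ are within $1/4$ in total variation. Consequently:
\begin{enumerate}
\item[(i)] every estimator $\tilde m$ satisfies $\max(\E_f|\tilde m-m|,\E_g|\tilde m-m'|)\ge3\omega_n/(16D^3)$;
\item[(ii)] every interval that covers $m$ under $f$ and $m'$ under $g$ with probability at least $3/4$ has, under $f$, length at least $\omega_n/(2D^3)$ with probability at least $1/4$.
\end{enumerate}
\end{proposition}

Let $\mathcal L$ be the class of log-concave densities with a unique mode, and write $m_g$ for the mode of $g\in\mathcal L$.

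\begin{corollary}[Optimality at every log-concave density]\label{cor:lc}
There is a universal constant $C$ such that, for all $n\ge3$ and $f\in\mathcal L$,
\[
\E_f|\hat m-m_f|\le C\sup_{g\in\mathcal L}\ \inf_{\tilde m}\ \max\bigl(\E_f|\tilde m-m_f|,\ \E_g|\tilde m-m_g|\bigr).
\]
\end{corollary}

The estimator on the right side is told that the density is either $f$ or $g$. The half-sample mode matches it up to a constant without this information.

\subsection{Bootstrap inference}
\subsubsection{Brownian approximation}

For a distributional approximation we need the peak to have a definite shape.

\begin{assumption}\label{as:2}
We have $f(m)<\infty$ and $f(m+x)/f(m)=1-\psi(f(m)x)\{1+o(1)\}$ as $x\to0$, where $\psi(t)=\kappa_+t^\beta$ for $t\ge0$, $\psi(t)=\kappa_-|t|^\beta$ for $t<0$, and $\beta,\kappa_+,\kappa_->0$.
\end{assumption}

By Example \ref{ex:peak}, this implies Assumption \ref{as:1}. It also gives $0<\tau<1$. If $f''(m)$ exists and is negative, it holds with $\beta=2$ and $\kappa_\pm=|f''(m)|/\{2f(m)^3\}$.

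Let $W$ be a two-sided standard Brownian motion, and put
\[
Z(t)=W(t)+\Psi(t),\qquad \Psi(t)=\int_0^t\psi(u)\,du .
\]
Fix $\theta>0$ and let $h_j=\theta2^{-j}$ for $j\in\mathbb Z$. Starting from $[-h_j,h_j]$, repeatedly pass to the subinterval of half the length over which the increment of $Z$ is smallest, taking the leftmost one in case of a tie. We call this the chain started at level $j$. It shrinks to a point $T_j(\theta)$.

\begin{theorem}[Asymptotic distribution]\label{thm:limit}
For each $\theta>0$, almost surely $T_j(\theta)$ has the same value $T(\theta)$ for all sufficiently negative $j$. The law of $T(\theta)$ has no atoms and is weakly continuous in $\theta$. Under Assumption \ref{as:2}, with $\theta_n=n^{1/(2\beta+1)}$,
\[
\sup_{t\in\R}\bigl|\P\{\theta_nf(m)(\hat m-m)\le t\}-\P\{T(\theta_n)\le t\}\bigr|\to0 .
\]
\end{theorem}

\begin{remark}[Periodicity]
Since $T(2\theta)=T(\theta)$, the subsequential limits of the rescaled error are exactly the laws of $T(\theta)$, $1\le\theta\le2$. For a quadratic peak, the error converges in distribution along $n=n_032^l$, $l\to\infty$, for every $n_0$. We have not proved that the law of $T(\theta)$ actually varies with $\theta$, and none of our results depends on this.
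\end{remark}

\begin{remark}[Comparison with smoothing methods]
The limits have no atom at zero, so the rate $\theta_n^{-1}$ is exact. In particular, the half-sample mode does not benefit from further smoothness at a quadratic peak. With three derivatives, a tuned kernel estimator attains $n^{-2/7}$ (Romano, 1988).
\end{remark}

\subsubsection{Pivotal bootstrap}

The approximation depends on $f$ only through $f(m)$ and $\psi$. Following Zhang, Kato and Ruppert (2020), we estimate these quantities and simulate the uniform variables. Suppose that $\beta$ is known. Let $\hat f$ and $\hat\kappa_\pm$ be positive estimators of $f(m)$ and $\kappa_\pm$, and let $\hat\Psi$ be the corresponding estimator of $\Psi$. Draw i.i.d.\ uniform variables $U_1^*,\dots,U_n^*$ independently of the data, and let $\hat m^*$ be the half-sample mode of
\[
X_i^*=\{U_i^*-\tfrac12+\hat\Psi(U_i^*-\tfrac12)\}/\hat f,\qquad i=1,\dots,n.
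\]
Write $\P^*$ for probability given the data and $q^*_p$ for the $p$-quantile of $\hat m^*$ under $\P^*$.

\begin{theorem}[Validity of pivotal bootstrap]\label{thm:boot}
Suppose that Assumption \ref{as:2} holds and that $\hat f$ and $\hat\kappa_\pm$ are consistent. Then
\[
\sup_{t\in\R}|\P^*(\hat m^*\le t)-\P(\hat m-m\le t)|\stackrel{P}{\to}0 .
\]
For $0<\alpha<1$, the interval $[\hat m-q^*_{1-\alpha/2},\ \hat m-q^*_{\alpha/2}]$ covers $m$ with probability tending to $1-\alpha$.
\end{theorem}

\section{Extension to finite sample inference}

The pivotal bootstrap requires the order of the peak. We now give an interval that requires only unimodality. Suppose that we have $2n$ observations. Compute the windows $I_j$ from the first $n$, and let $N(B)$ count how many of the other $n$ fall in $B$.

The \emph{right neighbors} are the translates $I_1+iL_1$ for $i\ge1$ and $I_j+L_j$ for $j\ge2$. Their right endpoints are distinct. Call a translate $B$ of a window $I$ \emph{lighter} if
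\[
\P\{\mathrm{Bin}(N(I)+N(B),1/2)\le N(B)\}\le\alpha/2,
\]
where the counts are held fixed. Let $\hat m_U$ be the smallest right endpoint $x$ such that all right neighbors with right endpoint at least $x$ are lighter. If there is no such $x$, put $\hat m_U=\infty$. Define $\hat m_L$ symmetrically from translates to the left. This is an instance of fixed-sequence testing (Maurer, Hothorn and Lehmacher, 1995), so no correction for the number of windows is needed.

\begin{theorem}[Guaranteed coverage and optimal length]\label{thm:ci}
Let $0<\alpha<1$ and $n\ge3$.
\begin{enumerate}
\item[(i)] For every density that is unimodal about $m$, $\P(\hat m_L\le m\le\hat m_U)\ge1-\alpha$.
\item[(ii)] Under Assumption \ref{as:1}, there are $c,C>0$ depending only on $D$ and $\alpha$ such that, for all $\lambda>0$,
\[
\P(\hat m_U-\hat m_L>\lambda\omega_n)\le Ce^{-c\lambda}+Ce^{-cn}.
\]
\end{enumerate}
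\end{theorem}

The definition of $r_n$ gives $r_{2n}\ge r_n/2$, and hence $\omega_{2n}\ge\omega_n/D$. By Proposition \ref{prop:lower}(ii), the length therefore has the smallest possible order when $\alpha\le1/4$. At a peak of unknown order $\beta$ it is $O_P(n^{-1/(2\beta+1)})$.

\section{Summary}

In this paper, we analyzed the half-sample mode on the quantile scale, where its mistakes are governed by uniform spacings. We obtained its exact rate, its local minimax optimality, its asymptotic distribution and two kinds of confidence intervals. It remains open whether the law of $T(\theta)$ depends on $\theta$, and whether the multivariate scheme of Sager (1979) has similar properties.

\appendix

\section{Technical tools}

We use the inequalities of Hoeffding and Bernstein, and the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality $\P(\sup|F_n-F|>t)\le2e^{-2nt^2}$ for the empirical distribution function $F_n$ (Massart, 1990). The constants $c,C$ may change from line to line.

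\begin{lemma}\label{lem:tools}
\begin{enumerate}
\item[(a)] Let $E_i,E_i'$ be independent standard exponential variables, let $0<\eta<1$, and let $t\ge1$ be an integer. Then
\[
\P\Bigl(\sum_{i\le d}E_i'\le(1-\eta)\sum_{i\le d}E_i\ \text{ for some }d\ge t\Bigr)\le e^{-t\eta^2/5}.
\]
\item[(b)] If $S$ is a fixed interval with $P(S)\le p$ and $0<t\le p$, then $|P_n(B)-P(B)|\le t$ for all intervals $B\subset S$, except with probability at most $Ce^{-cnt^2/p}$. The constants are universal.
\item[(c)] In Section 4, condition on the first sample. If $P(I)\le p$ and $P(I)-P(B)\ge t>0$, then $B$ is lighter, except with probability at most $Ce^{-cnt^2/p}$. The constants depend only on $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $z=\eta/\{2(1-\eta)\}$ and $S_d=\sum_{i\le d}\{(1-\eta)E_i-E_i'\}$. Then
\[
M:=\E e^{zS_1}=\frac{1-\eta}{(1-\eta/2)^2}\le(1+\eta^2/4)^{-1}\le e^{-\eta^2/5}.
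\]
On the event in question, the positive mean-one martingale $M^{-d}e^{zS_d}$ reaches $M^{-t}$. Apply the maximal inequality.

(b) By Bernstein's inequality, $|P_n(S)-P(S)|\le t/2$ outside an event of the stated probability. In that case $S$ contains at most $2np$ observations. Condition on their number and apply the DKW inequality to the conditional law on $S$.

(c) By Bernstein's inequality, $N(I)-N(B)\ge nt/2$ and $N(I)+N(B)\le4np$ outside an event of the stated probability. By Hoeffding's inequality, the binomial probability in the test is at most
\begin{equation}\label{eq:pvalue}
\exp\Bigl(-\frac{\{N(I)-N(B)\}^2}{2\{N(I)+N(B)\}}\Bigr),
\end{equation}
and hence at most $e^{-nt^2/(32p)}$. This is below $\alpha/2$ when $nt^2/p$ is large. Otherwise the claim is trivial for large $C$.
\end{proof}

\section{Proofs for Section 3}

Whenever Assumption \ref{as:1} is in force, we rescale so that $f(m)=1$. Then $\omega_n=\delta_n$. Put $w_j=k_j/n$. For $n\ge3$ we have $w_1\ge1/4$, $2^{-j}\le3w_j$ and $2w_j\le w_{j-1}\le3w_j$.

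\subsection{Retention of level sets}

Let $\mathcal E$ be the event that $I^\circ=[Q(1/5),Q(4/5)]$ contains more than $n/2$ observations. Hoeffding's inequality gives $\P(\mathcal E^c)\le e^{-n/50}$.

\begin{lemma}\label{lem:basic}
Under Assumption \ref{as:1}, on $\mathcal E$ we have $I_1\subset[m-3D,m+3D]$ and $L_j\le2^{1-j}D\le6Dw_j$ for $j\ge1$.
\end{lemma}

\begin{proof}
On $\mathcal E$, we have $L_1\le|I^\circ|\le D$, and $I_1$ meets $I^\circ$. If $\tau<1/5$, monotonicity of $s$ gives $Q(1/5)-m\le s(1/5)/5\le|I^\circ|/3$. The case $\tau>4/5$ is symmetric. So $m$ is within $D/3$ of $I^\circ$, which proves the first claim. The second follows from Remark \ref{rem:half}.
\end{proof}

For $0<v\le1$, let $\rho(v)=\min\{r\ge0:\mu(r)\ge v\}$, and put $\gamma=1/\log_2D$. For $\delta_n<v\le v'\le1$,
\begin{equation}\label{eq:rho}
\rho(v)\ge r_n,\qquad v\le\mu(\rho(v))\le Dv,\qquad \rho(v')\ge\tfrac12(v'/v)^\gamma\rho(v).
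\end{equation}
The first bound holds because $\mu(r_n)<v$. The second follows from Condition (ii) and $\mu(\rho(v)/2)<v$. For the third, if $Dv\le1$, then Condition (ii) gives $\mu(\rho(Dv)/2)\ge v$, that is, $\rho(Dv)\ge2\rho(v)$. Now iterate.

Put $\epsilon=1/(4D^2)$, $\rho_j=\rho(\epsilon w_j)$ and $A_j=F(H(\rho_j))=[u_j,u_j']$. These intervals are nested and contain $\tau$. When $\epsilon w_j>\delta_n$, (\ref{eq:rho}) gives
\begin{equation}\label{eq:A}
\epsilon w_j\le|A_j|\le D\epsilon w_j,\qquad \mu(2\rho_j)\le w_j/4,\qquad \rho_j<1/2 .
\end{equation}

\begin{lemma}[Retention]\label{lem:keep}
Suppose that Assumption \ref{as:1} holds, and let $0<\zeta\le1/2$. There are $c,C>0$ depending only on $D$ and $\zeta$ such that, whenever $w_J\ge C\delta_n$,
\[
\P\bigl(F(I_J)\supset[u_J+\zeta\epsilon w_J,\ u_J'-\zeta\epsilon w_J]\bigr)\ge1-Ce^{-cw_J/\delta_n}.
\]
\end{lemma}

\begin{proof}
By reflection, it suffices to treat the left endpoint. Put $\Lambda=w_J/\delta_n$, which we may take to be large. By (\ref{eq:snr}) and (\ref{eq:rho}), for $j\le J$,
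\begin{equation}\label{eq:growth}
k_j\ge2^{J-j}\Lambda,\qquad k_Jr_n^2\ge\Lambda,\qquad \rho_j\ge\tfrac12\,2^{\gamma(J-j)}r_n .
\end{equation}
We divide the proof into three steps.

\textbf{Step 1}. We fix the number of observations that each step may lose. Let
\[
t_j=\bigl\lfloor\tfrac14\zeta\epsilon(1-2^{-\gamma})2^{-\gamma(J-j)}k_J\bigr\rfloor,\qquad \bar t_j=t_1+\dots+t_j,\qquad \bar t_0=0 .
\]
For large $\Lambda$ we have $\bar t_J+1\le\zeta\epsilon k_J/2$. Let $R_j=\#\{i:U_i\le u_j\}$, which is nondecreasing in $j$. We will show that, with high probability,
\begin{equation}\label{eq:barrier}
a_j\le R_j+1+\bar t_j\qquad(0\le j\le J).
\end{equation}
This always holds for $j=0$. Let $G_j$ be the event that
\begin{itemize}
\item $(u_j,u_j+\zeta\epsilon w_j]$ contains at least $\zeta\epsilon k_j/2$ of the $U_i$;
\item $(u_j,u_j+w_j/4]$ contains at most $k_j$ of them;
\item either $u_j+4w_j\ge1$, or $(u_j,u_j+4w_j]$ contains at least $2k_j$ of them.
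\end{itemize}
Bernstein's inequality gives $\P(G_j^c)\le3e^{-ck_j}$.

\textbf{Step 2}. Suppose that (\ref{eq:barrier}) first fails at $j$ and that $G_j$ holds. We derive an inequality between uniform spacings. Write $k=k_j$, $a=R_j+1+\bar t_{j-1}$ and $d=a_j-a$. Then $a_{j-1}\le a<a_j$, so $a$ was a competitor at step $j$, and $t_j+1\le d\le k+1$. Put $d'=\min(d,k)$ and $b=a+\max(d,k)$, so that $a+d'\le b$. Comparing the windows that start at $a_j$ and at $a$, and cancelling their common part, we get
\begin{equation}\label{eq:compare}
X_{(b+d')}-X_{(b)}\le X_{(a+d')}-X_{(a)} .
\end{equation}
On $G_j$,
\[
u_j<U_{(a)}\le u_j+\epsilon w_j/2,\qquad U_{(a+d')}\le u_j+4w_j,\qquad U_{(b)}>u_j+w_j/4 .
\]
By (\ref{eq:A}), $U_{(b)}$ lies to the right of the interval $F(H(2\rho_j))$. Hence $\sigma:=s(U_{(b)})\ge1/(1-2\rho_j)$. We have $s\ge\sigma$ to the right of $U_{(b)}$ and $s\le\sigma$ on $(u_j,U_{(b)}]$. On $A_j$ we have the stronger bound $s\le1/(1-\rho_j)\le(1-\rho_j)\sigma$.

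The interval $[U_{(a)},U_{(a+d')}]$ has length at most $4w_j$. It either lies in $A_j$ or meets $A_j$ in length at least $\epsilon w_j/2$. So at least a fraction $\epsilon/8$ of it lies in $A_j$. With $\eta_j=\epsilon\rho_j/8$, (\ref{eq:spacing}) and (\ref{eq:compare}) now give
\begin{equation}\label{eq:pivot}
U_{(b+d')}-U_{(b)}\le(1-\eta_j)\{U_{(a+d')}-U_{(a)}\}.
\end{equation}

\textbf{Step 3}. Given $R_j$, the index $a$ is fixed, and the spacings to the right of $u_j$ are distributed as a common random multiple of i.i.d.\ standard exponential variables. For $d\le k$, the two sides of (\ref{eq:pivot}) are partial sums from two disjoint blocks, starting at $a+k$ and at $a$. For $d=k+1$, they are two disjoint sums of $k\ge t_j+1$ spacings. By Lemma \ref{lem:tools}(a) and (\ref{eq:growth}), the event of Step 2 has probability at most
\[
2\exp\{-(t_j+1)\eta_j^2/5\}\le2\exp\{-c\Lambda2^{\gamma(J-j)}\}.
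\]
These bounds and the bounds on $\P(G_j^c)$ sum over $j\le J$ to at most $Ce^{-c\Lambda}$. Outside the union of these events, both (\ref{eq:barrier}) and $G_J$ hold. Then $U_{(a_J)}\le u_J+\zeta\epsilon w_J$.
\end{proof}

\subsection{Proofs for Section 3.2}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We show that
\begin{equation}\label{eq:joint}
\P(|\hat m-m|>\lambda\delta_n,\ \mathcal E)\le Ce^{-c\lambda}.
\end{equation}
We may assume that $\Lambda=\lambda/(21D)$ is large. If $w_1<\Lambda\delta_n$, then on $\mathcal E$ Lemma \ref{lem:basic} gives $|\hat m-m|\le3D\le12D\Lambda\delta_n$, and there is nothing to prove.

Otherwise, let $J\ge1$ be the last index with $w_J\ge\Lambda\delta_n$. Since $k_J\ge\Lambda\ge2$, there is a next window, and so $w_J\le3\Lambda\delta_n$. Apply Lemma \ref{lem:keep} with $\zeta=1/2$. Except with probability $Ce^{-c\Lambda}$, the interval $F(I_J)$ contains the midpoint of $A_J$, so $I_J$ meets $H(\rho_J)$. This level set contains $m$ and, by (\ref{eq:A}), has length at most $2D\epsilon w_J\le w_J$. On $\mathcal E$ we conclude that $|\hat m-m|\le L_J+w_J\le7Dw_J\le\lambda\delta_n$.
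\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Put $r=r_n/8$. Since $n(r_n/2)^2\mu(r_n/2)\le1$, we have $nr^2\mu(r)\le1/16$. Write $\min(f,1-r)=vf$, where $1-r\le v\le1$ and $v=1$ off $H(r)$. The density $g_0$ proportional to $vf$ satisfies
\[
\chi^2(g_0,f)=\frac{\operatorname{Var}v(X_1)}{\{\E v(X_1)\}^2}\le\frac{r^2\mu(r)}{(1-r)^2}<\frac1{8n}.
\]
The compact interval $H(r)$ has length at least $\mu(r)\ge\delta_n/D^3$. Let $m'$ be its endpoint farthest from $m$, and let $g(x)$ be proportional to $g_0(x)e^{-t|x-m'|}$. This density is unimodal with unique mode $m'$, and it is log-concave if $f$ is. For small $t>0$ we still have $\chi^2(g,f)<1/(8n)$. The Kullback--Leibler divergence between the two laws of the sample is then at most $1/8$, and Pinsker's inequality bounds their total variation distance by $1/4$.

For (i), integrate $|\tilde m-m|+|\tilde m-m'|\ge|m-m'|$ against the minimum of the two joint densities. For (ii), under $f$ the interval contains both $m$ and $m'$ with probability at least $3/4+(3/4-1/4)-1=1/4$.
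\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lc}]
Take $D=2$. Integrating (\ref{eq:joint}) gives $\E[|\hat m-m|;\mathcal E]\le C\delta_n$. Example \ref{ex:lc} gives $s(u)\le1/\min(u,1-u)$, and the proof of Lemma \ref{lem:basic} gives $|Q(1/2)-m|\le4D/3$. Hence $\E(X_1-m)^2\le C$. Since $|\hat m-m|\le\max_i|X_i-m|$, the Cauchy--Schwarz inequality and (\ref{eq:snr}) yield
\[
\E[|\hat m-m|;\mathcal E^c]\le C\sqrt n\,e^{-n/100}\le C/n\le C\delta_n .
\]
Now apply Proposition \ref{prop:lower}(i).
\end{proof}

\subsection{Proofs for Section 3.3}

We first study the limiting recursion. Put $Y_j(t)=Z(t+h_j)-Z(t)$.

\begin{lemma}\label{lem:chain}
Fix $\theta>0$. Statements (a)--(c) hold almost surely.
\begin{enumerate}
\item[(a)] Every minimization in the chain started at any level has a unique solution.
\item[(b)] $T_j(\theta)$ has the same value $T(\theta)$ for all sufficiently negative $j$.
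\item[(c)] Let $(y_j)_{j\in\mathbb Z}$ be any sequence such that $y_j$ minimizes $Y_j$ over $[y_{j-1},y_{j-1}+h_j]$ for all $j$. If $x_j=-y_j/h_j$ stays in a compact subset of $(0,1)$ for all sufficiently negative $j$, then $y_j\to T(\theta)$ as $j\to+\infty$.
\end{enumerate}
Moreover, the law of $T(\theta)$ has no atoms.
\end{lemma}

\begin{proof}
\textbf{Step 1}. We prove (a). Fix a starting level $j_0$ and a level $j\ge j_0$. For $\xi\in\R^2$, let
\[
g_\xi(t)=\xi_1\cos(\pi t/h_j)+\xi_2\sin(\pi t/h_j).
\]
Its period $2h_j$ divides $h_i$ for every $i<j$. Adding $g_\xi$ to $Z$ therefore changes neither the earlier steps nor the interval $B$, of length $h_j$, over which $Y_j$ is minimized. It replaces $Y_j$ by $Y_j-2g_\xi$.

For each path, $\xi\mapsto\min_B(Y_j-2g_\xi)$ is concave and hence differentiable almost everywhere. Each minimizer $t$ yields the supergradient $-2(\cos(\pi t/h_j),\sin(\pi t/h_j))$, which determines $t\in B$. So the minimizer is unique for almost every $\xi$. By Fubini's theorem, there is a fixed $\xi$ for which it is unique almost surely. By the Cameron--Martin theorem, the increments of $Z+g_\xi$ and of $Z$ on $[-h_{j_0},h_{j_0}]$ have equivalent laws. This proves (a).

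\textbf{Step 2}. We prove (b) and (c). Since $W(t)=o(|t|)$ almost surely as $|t|\to\infty$,
\[
h_j^{-\beta-1}Y_j(-xh_j)\to\varphi(x):=\int_{-x}^{1-x}\psi(u)\,du\qquad(j\to-\infty)
\]
uniformly in $x\in[-1,2]$. Let $x_*\in(0,1)$ solve $\kappa_-x^\beta=\kappa_+(1-x)^\beta$. The function $\varphi$ is strictly decreasing to the left of $x_*$ and strictly increasing to its right. Its minimizer over $[2x-1,2x]$ is thus $\Phi(x)=\operatorname{median}(2x-1,x_*,2x)$. By compactness, any step of the recursion satisfies
\begin{equation}\label{eq:dynamics}
x_j=\Phi(x_{j-1})+o(1)\qquad(j\to-\infty),
\end{equation}
uniformly over $x_{j-1}\in[0,1]$.

Let $\tilde y_j$ minimize $Y_j$ over $[-h_j,0]$. This is the first step of the chain started at level $j$, and $-\tilde y_j/h_j\to\Phi(1/2)=x_*$. Consider any steps $y_{j-1}\mapsto y_j$ for which $x_{j-1}\to x_*$ as $j\to-\infty$. By (\ref{eq:dynamics}), also $x_j\to x_*$. The point $x_*$ is interior to both $[0,1]$ and $[2x_*-1,2x_*]$. So for very negative $j$, each of $y_j$ and $\tilde y_j$ is a competitor in the problem solved by the other, and (a) gives $y_j=\tilde y_j$. Applying this to the second step of the chain started at level $j-1$ gives $T_{j-1}(\theta)=T_j(\theta)$, which is (b).

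The map $\Phi$ is $2$-Lipschitz. It doubles the distance to $0$ on $[0,x_*/2]$, doubles the distance to $1$ on $[(1+x_*)/2,1]$, and equals $x_*$ in between. On any compact subset of $(0,1)$, some fixed iterate of $\Phi$ is therefore identically $x_*$. For a sequence as in (c), (\ref{eq:dynamics}) then gives $x_j\to x_*$ as $j\to-\infty$. Hence $y_j=\tilde y_j$ for very negative $j$. By (a), the sequence follows the chain started at such a level, and (c) follows.

\textbf{Step 3}. We show that there are no atoms. For a continuous path $z$, start the halving procedure from each interval $[y,y+h_j]$ such that $y$ is a strict local minimizer of $z(\cdot+h_j)-z(\cdot)$. Let $\mathcal T_j(z)$ be the set of resulting points. It is countable, and it can be enumerated measurably by minimizing over rational intervals. Because $W$ has stationary increments, $\P\{t\in\mathcal T_j(W)\}$ does not depend on $t$. Its integral over $t$ is zero, so it vanishes for every $t$. The event depends only on increments within $[t-2h_j,t+2h_j]$. The Cameron--Martin theorem thus gives $\P\{t\in\mathcal T_j(Z)\}=0$. By Steps 1 and 2, $T(\theta)\in\bigcup_j\mathcal T_j(Z)$ almost surely.
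\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For use in the next proof, we allow the density to depend on $n$. We require that $f(m)=1$, that Assumption \ref{as:1} hold with a fixed $D$, that $\tau\in(0,1)$ be fixed, and that
\begin{equation}\label{eq:local}
s(\tau+u)=1+\psi(u)\{1+o(1)\}\qquad\text{as }u\to0\text{ and }n\to\infty .
\end{equation}
Assumption \ref{as:2} implies these conditions. By (\ref{eq:local}) and unimodality, $\delta_n\asymp1/\theta_n$. Also, $\tau$ divides a small level set $F(H(r))$ in proportions tending to $x_*$ and $1-x_*$.

Put $q=n/\theta_n$, and choose $j_n$ with $\theta_n2^{-j_n}\in[1,2)$. In Steps 1--3 we work along a subsequence on which $\theta_n2^{-j_n}\to\theta$. Then $k_{j_n+j}/q\to h_j$ for every $j\in\mathbb Z$.

\textbf{Step 1}. Let $K=\#\{i:U_i\le\tau\}$ and define
\[
Z_n(i/q)=q^{-1/2}\{n(X_{(K+i)}-m)-i\},\qquad 1\le K+i\le n .
\]
Interpolate linearly and extend by constants. We claim that $Z_n\to Z$ in distribution, for locally uniform convergence. We may write
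\[
U_{(K+i)}-\tau=(1-\tau)\frac{\Gamma_i}{\Gamma_{n-K+1}}\quad(i\ge1),\qquad
U_{(K+i)}-\tau=-\tau\frac{\Gamma'_{1-i}}{\Gamma'_{K+1}}\quad(i\le0),
\]
where $\Gamma$ and $\Gamma'$ are partial sums of standard exponential variables, independent of each other and of $K$. Both $n(1-\tau)/\Gamma_{n-K+1}$ and $n\tau/\Gamma'_{K+1}$ equal $1+O_P(n^{-1/2})$, and $q/n\to0$. By Donsker's theorem, $q^{-1/2}\{n(U_{(K+i)}-\tau)-i\}$ converges to $W$ as a process in $i/q$.

Next, (\ref{eq:local}) gives $Q(\tau+u)-m=u+\Psi(u)\{1+o(1)\}$, and homogeneity gives $nq^{-1/2}\Psi(u)=\Psi(\theta_nu)$. Since $\theta_n(U_{(K+i)}-\tau)=i/q+o_P(1)$ locally uniformly, the claim follows.

\textbf{Step 2}. Put $y_{n,j}=(a_{j_n+j}-K)/q$, and take $\zeta=\min(x_*,1-x_*)/3$. Fix a sufficiently negative $j$, and write $w=w_{j_n+j}$ and $k=k_{j_n+j}$. For large $n$, the level set $A_{j_n+j}$ extends at least $2\zeta\epsilon w$ on each side of $\tau$. By Lemma \ref{lem:keep}, $F(I_{j_n+j})$ contains $[\tau-\zeta\epsilon w,\tau+\zeta\epsilon w]$ with probability at least $1-Ce^{-ch_j}$. Each half of this interval contains at least $\zeta\epsilon k/2+1$ of the $U_i$ with probability tending to one. Hence
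\begin{equation}\label{eq:margin}
\liminf_n\P\bigl(-qy_{n,j}/k\in[\zeta\epsilon/2,\,1-\zeta\epsilon/2]\bigr)\ge1-Ce^{-ch_j}.
\end{equation}
Since the windows are nested, $y_{n,j}$ is tight for every $j$. The identity
\begin{equation}\label{eq:rank}
\theta_n(X_{(K+i)}-m)=i/q+q^{-1/2}Z_n(i/q)
\end{equation}
shows that $\theta_n(\hat m-m)$ is tight as well.

\textbf{Step 3}. Let $(Z,(y_j),T')$ be any subsequential joint limit of $(Z_n,(y_{n,j}),\theta_n(\hat m-m))$. By Skorokhod's representation, we may take the convergence to be almost sure. At a fixed step, the length of a competing window is an increasing affine function of the corresponding increment of $Z_n$. The grids of competitors converge to $[y_{j-1},y_{j-1}+h_j]$ in Hausdorff distance. So $y_j$ minimizes $Y_j$ over this interval.

By (\ref{eq:margin}), the portmanteau theorem and the Borel--Cantelli lemma, $-y_j/h_j\in[\zeta\epsilon/2,1-\zeta\epsilon/2]$ for all sufficiently negative $j$. By (\ref{eq:rank}), $T'\in[y_j,y_j+h_j]$ for every $j$. Lemma \ref{lem:chain}(c) gives $T'=T(\theta)$. Thus $\theta_n(\hat m-m)\to T(\theta)$ in distribution along every subsequence with $\theta_n2^{-j_n}\to\theta$.

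\textbf{Step 4}. Every point of $[1,2]$ is a limit point of $\theta_n2^{-j_n}$. Given $\theta^{(l)}\to\theta$ in $[1,2]$, Step 3 lets us choose increasing $n_l$ with two properties: $\theta_{n_l}2^{-j_{n_l}}$ is within $1/l$ of $\theta^{(l)}$, and the law of the rescaled error at $n_l$ is within L\'evy distance $1/l$ of that of $T(\theta^{(l)})$. Step 3 applied along $n_l$ shows that $T(\theta^{(l)})\to T(\theta)$ in distribution. This proves continuity in $\theta$.

Every subsequence therefore has a further subsequence along which the rescaled error and $T(\theta_n)$ have the same atomless limit. P\'olya's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boot}]
From any subsequence, extract one along which $\theta_n2^{-j_n}\to\theta$ and the estimators converge almost surely. Given the data, $\hat fX_i^*$ has mode $0$ and sparsity function $1+\hat\Psi'(u-1/2)$. These laws satisfy (\ref{eq:local}) with $\tau=1/2$. They satisfy Assumption \ref{as:1} with a common $D$, since $\hat\kappa_\pm$ stay in a compact subset of $(0,\infty)$.

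By the preceding proof, the conditional law of $\theta_nf(m)\hat m^*$ converges almost surely to the law of $T(\theta)$. The law of $\theta_nf(m)(\hat m-m)$ has the same limit. Its distribution function $G$ is continuous, which gives the first claim. It also gives $G(\theta_nf(m)q_p^*)\to p$ almost surely. So for each small $\eta>0$, the rescaled bootstrap quantile eventually lies between the $(p-\eta)$- and $(p+\eta)$-quantiles of $G$. The coverage statement follows.
\end{proof}

\section{Proofs for Section 4}

\begin{proof}[Proof of Theorem \ref{thm:ci}(i)]
Condition on the first sample. If no right neighbor has right endpoint at most $m$, then $\hat m_U>m$. Otherwise, let $B$ be the right neighbor with the largest right endpoint not exceeding $m$, and let $I$ be its window. If $\hat m_U<m$, then $B$ is lighter. Since $f$ is nondecreasing up to $m$, we have $P(B)\ge P(I)$. Given $N(I)+N(B)$, the count $N(B)$ is therefore binomial with success probability at least $1/2$. So $B$ is lighter with probability at most $\alpha/2$. The lower limit is symmetric.
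\end{proof}

For the length, we show that each window is heavier than its translates by a detectable amount. We again take $f(m)=1$.

\begin{lemma}\label{lem:gap}
Under Assumption \ref{as:1}, there are $c,C>0$ depending only on $D$ with the following property. Let $j\ge1$ and $w_j\ge C\delta_n$. On $\mathcal E$, outside an event of probability at most $Ce^{-cw_j/\delta_n}$, we have $P(I_j)\le3w_j$ and
\[
P(I_j)-P(B)\ge c\,w_jr_n
\]
for every interval $B$ of length $L_j$ that does not overlap $I_j$.
\end{lemma}

\begin{proof}
For an interval $I$, let $V_I(t)$ be the largest mass of a subset of $I$ of measure at most $t$. By unimodality, it is attained by a subinterval. It equals the integral over $(0,t)$ of the decreasing rearrangement of $f1_I$. Hence $V_I-V_{I'}$ is nondecreasing when $I'\subset I$.

Let $f^*$ be the decreasing rearrangement of $f$. Put $L=L_j$, $t_0=\epsilon w_j/D$ and $\ell=t_0/6$. Fix an integer $M$ with $\epsilon2^M\ge7D$, and let $i=\max(j-M,0)$. In this proof we replace $I_0$ by $\R$, which does not affect the later windows.

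\textbf{Step 1}. We specify the exceptional event. If $i\ge1$, apply Lemma \ref{lem:keep} at level $i$ with $\zeta=3^{-M}/(24D)$. Since $f\ge1/2$ on $H(\rho_i)$, we may assume that
\begin{equation}\label{eq:lost}
|H(\rho_i)\setminus I_i|\le4\zeta\epsilon w_i\le\ell .
\end{equation}
Let $S=\{x:|F(x)-\tau|\le4w_i\}$, which is $\R$ if $i=0$. Then $P(S)\le Cw_j$. Put $\nu=r_nt_0/(16M)$. By Lemma \ref{lem:tools}(b) and (\ref{eq:snr}), we may also assume that $|P_n-P|\le\nu$ on all subintervals of $S$.

It follows that $I_i\subset S$. Indeed, for $i\ge1$ the interval $F(I_i)$ meets $A_i$, which lies within $w_i/8$ of $\tau$. If $I_i\not\subset S$, then $P(I_i\cap S)\ge3w_i$. But $P_n(I_i)\le2w_i$ and $\nu<w_i$, a contradiction. In particular, $w_j/2\le P(I_j)\le3w_j$, and on $\mathcal E$ we have $w_j/2\le L\le6Dw_j$.

\textbf{Step 2}. Let $i<l\le j$. An open interval of length $L_l$ inside $I_{l-1}$ contains at most $k_l$ observations, whereas $I_l$ contains $k_l+1$. Hence $V_{I_{l-1}}(L_l)-V_{I_l}(L_l)\le2\nu$. By monotonicity, the same bound holds at $L\le L_l$. Summing over $l$ gives the first inequality in
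\begin{equation}\label{eq:greedy}
P(I_j)\ge V_{I_i}(L)-2M\nu\ge\int_\ell^{L+\ell}f^*-2M\nu .
\end{equation}
The second is immediate if $i=0$. If $i\ge1$, then $|H(\rho_i)|\ge\epsilon2^Mw_j\ge L+\ell$. So $H(\rho_i)$ contains a set of measure $L+\ell$ on which $f$ takes its largest values. By (\ref{eq:lost}), a part of this set of measure $L$ lies in $I_i$, and its mass is at least the displayed integral.

\textbf{Step 3}. Put $\Delta=1-f^*$, a nonnegative nondecreasing function, and $r=\rho(t_0)$. By (\ref{eq:rho}), $r\ge r_n$ and $\mu(4r)\le D^3t_0=w_j/4$, so $r<1/4$. Consequently $|H(r)|\ge t_0$ and $|H(2r)|\le2D^2t_0<L$. Thus $\Delta\le r$ on $(0,t_0)$, and $\Delta_1:=\Delta(L+\ell)\ge2r$. Since $P(I_j)+P(B)\le V_\R(2L)$, (\ref{eq:greedy}) gives
\begin{align*}
P(I_j)-P(B)+4M\nu&\ge\int_0^{2L}\Delta-2\int_\ell^{L+\ell}\Delta
\ \ge\ \int_{L+\ell}^{2L}\Delta-\int_\ell^{L+\ell}\Delta\\
&\ge(L-\ell)\Delta_1-\{L\Delta_1-(t_0-\ell)\Delta_1/2\}=t_0\Delta_1/4\ge t_0r_n/2 .
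\end{align*}
As $4M\nu=t_0r_n/4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}(ii)]
We may assume that $n$ and $\lambda$ are large. By the DKW inequality, outside an event of probability $Ce^{-cn}$, the event $\mathcal E$ holds and both empirical measures are within $1/20$ of $P$ on all intervals. Then $L_1\ge P(I_1)\ge9/20$. Since $f(x)\le1/|x-m|$, Lemma \ref{lem:basic} gives
\[
P(I_1\pm iL_1)\le1/(i-7D)\le1/10\qquad\text{for all }i\ge i_0:=\lceil7D\rceil+10 .
\]
For each such translate $B$, we have $N(I_1)-N(B)\ge n/4$. By (\ref{eq:pvalue}), all of them are lighter. Hence $\hat m_U-\hat m_L\le(2i_0+1)D$.

Let $\Lambda$ be large. If $w_1<\Lambda\delta_n$, this length is already at most $C\Lambda\delta_n$. Otherwise, let $J$ be the last index with $w_J\ge\Lambda\delta_n$. By Lemma \ref{lem:gap}, Lemma \ref{lem:tools}(c) and (\ref{eq:snr}), the probability that $\mathcal E$ holds and a given neighbor of $I_j$, $j\le J$, is not lighter is at most $Ce^{-cw_j/\delta_n}$. There remain at most $2i_0$ neighbors for $j=1$ and two for each $j\ge2$. Since $w_j\ge2^{J-j}\Lambda\delta_n$, these probabilities sum to at most $Ce^{-c\Lambda}$. If all these neighbors are lighter, then $\hat m_U-\hat m_L\le3L_J\le54D\Lambda\delta_n$. Taking $\Lambda$ to be a small constant multiple of $\lambda$ completes the proof.
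\end{proof}

\end{document}
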